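# Intransitive Selection of Non-Equilibrium Patterns by the Second Entropy, with Exact Results for Heat Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second entropy of fluctuation-driven transitions between stable straight roll states is obtained analytically near the onset of convection. The three-dimensional Boussinesq equations at infinite Prandtl number are treated without truncation, for rigid and for stress-free plates. It is proved that a cross roll transition favours the state whose wave number is closer to an explicit optimum, and that this optimum depends on the angle between the two sets of rolls. At every slightly supercritical Rayleigh number there is consequently a periodic cell with three stable roll states in which each of the transitions 1→2, 2→3 and 3→1 has greater second entropy than its reverse. No function of the state, even one tailored to the cell, can give the favoured direction of all three. The failure of single time variational principles therefore persists when the barriers between patterns are crossed.

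## I. Introduction

At equilibrium, one number per state settles the competition between metastable states. The barriers for a transition and for its reverse differ by the change in free energy, and so the relation "is favoured over" is transitive. Every proposal to select non-equilibrium patterns by their heat flux, their entropy, or some other property assumes the same transitivity.

Attard [1] concluded from calculations of heat convection that no such single time principle exists, and that selection is governed by the second entropy, which belongs to transitions. His evidence was that the computed final wave number depends on the initial state and extremises none of the quantities tested. He noted a limitation of this evidence. Dependence on history also occurs at equilibrium when barriers are high, so a single time ranking might exist and merely be hidden. To decide the question one must find the second entropy for crossing the barriers.

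That calculation is made here, for the equations of Ref. [1]. Let $\epsilon=R/R_c-1$ be the reduced Rayleigh number. Theorem 1 shows that, of two stable roll states at an angle $\phi$, the favoured one has wave number closer to $a_c[1+\kappa(\phi)\epsilon]$, and it gives $\kappa$ explicitly. Theorem 2 uses the dependence of $\kappa$ on $\phi$ to construct three stable states in one cell that are favoured cyclically. This excludes all single time rankings at once.

Earlier principles are reviewed in §II. The hydrodynamic equations are given in §III and the second entropy in §IV. The interaction of straight rolls is derived in §V, and the barrier at the cross roll state in §VI. The two theorems are proved in §VII and discussed in §VIII.

## II. Critique of Earlier Selection Principles

### A. Single Time Principles

Malkus proposed that convection maximises the heat flux [2]. Busse proved an extremum principle at leading order in the amplitude [3], and Graham found a corresponding potential for the fluctuations [4]. More recently, Hołyst *et al.* proposed a state function that selects among convecting states of a compressible gas [5].

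Numerical evidence against particular candidates is given in Refs [1, 6]. Persistent deterministic motion is also known, due to conflicting wave number selection [7] or to mode interaction [8], and rolls replace one another cyclically in a rotating layer [9]. Such motion excludes a Lyapunov function. It does not exclude a ranking of the states that are steady and stable.

### B. Two Time Principles

Landauer argued that the relative stability of driven states depends on the kinetics along the path between them [10]. The quantitative form of this idea is the action of Onsager and Machlup [11] and of Freidlin and Wentzell [12]. It is the negative of the conditional second entropy of the path [1].

Kurtze used the action to obtain a preferred wave number, by connecting each pattern to the unpatterned state [13]. His prescription again assigns one number to each state. Transitions between patterns have been studied numerically for a one-dimensional model equation [14, 15].

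It is known that the first order change of a barrier is an integral along the unperturbed optimum path [16], and that noise-driven cycles occur in models with an imposed non-reciprocal coupling [17]. Those ideas underlie the present work. What is added is their derivation, with error control, from the equations of an isotropic, non-rotating fluid layer, the evaluation of the integral, and the proof that it produces a cycle.

## III. Hydrodynamic Equations of Convection

### A. Boussinesq Approximation

The fluid occupies $|z|\le 1/2$ and is horizontally periodic. The volume average is $\langle\cdot\rangle$, and $\|\cdot\|$ is the corresponding $L^2$ norm. As in Ref. [1], the velocity follows the temperature perturbation $\theta$ instantaneously:

$$\nabla\cdot\mathbf v=0,\qquad 0=R\theta\hat{\mathbf z}-\nabla p+\nabla^2\mathbf v,\qquad \partial_t\theta=L\theta-B(\theta,\theta). \tag{3.1}$$

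Here $L\theta=\nabla^2\theta+v_z[\theta]$ is self-adjoint, and $B(\theta,\chi)=\mathbf v[\theta]\cdot\nabla\chi$. At the plates $\theta=0$. The plates are either both rigid, as in Ref. [1], or both stress-free, in which case the mean horizontal velocity is set to zero.

### B. Conduction

For squared horizontal wave number $q=a^2$, the operator $L$ becomes

$$L_q=\partial_z^2-q+qJ_q,\qquad J_q=R(\partial_z^2-q)^{-2}. \tag{3.2}$$

The inverse is taken with $w=w'=0$ at rigid plates and $w=w''=0$ at stress-free plates. Let $\lambda(q,R)$ be the largest eigenvalue and $\Theta(z)$ its normalised eigenfunction. Put

$$W=qJ_q\Theta,\qquad n=\langle W\Theta\rangle=R\,\partial\lambda/\partial R. \tag{3.3}$$

On these functions a prime denotes $\partial_z$ and a dot denotes $\partial_q$. Unlabelled quantities are evaluated at the critical point.

The following classical facts are used [18]. At $R=R_c$ one has $\lambda\le0$, with equality only at $q=a_c^2$. There $\dot\lambda=0$, $\ddot\lambda<0$, the eigenvalue is simple, and $\Theta$ is even. For stress-free plates $R_c=27\pi^4/4$ and $a_c^2=\pi^2/2$. For rigid plates $1707<R_c<1708$ and $9.71<a_c^2<9.72$.

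### C. Periodic Cells

A cell is specified by its lattice of wave vectors. Two kinds of reference cell are used. In each, the only lattice vectors of length $a_c$ are $\pm\mathbf k_1,\dots,\pm\mathbf k_N$.

**Two-roll cell** ($N=2$). The lattice is generated by $\mathbf k_1$ and $\mathbf k_2$, at an angle $\phi$. The condition just stated excludes only a discrete set of angles in $(0,\pi)$. It allows the orthogonal rolls of Ref. [1].

**Three-roll cell** ($N=3$). The lattice is generated by

$$\mathbf k_1=a_c(1,0),\qquad \mathbf k_{2,3}=a_c(\cos\phi,\pm\sin\phi), \tag{3.4}$$

where $\cos\phi$ is rational, and sufficiently close to $1/2$ but different from it. The second component of a lattice vector is a multiple of $a_c\sin\phi>a_c/2$, so no other vector has length $a_c$. Every integer relation among the $\mathbf k_i$ is proportional to $\mathbf k_2+\mathbf k_3=2\cos\phi\,\mathbf k_1$. For such $\phi$ there is therefore no resonance of order six or less.

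The actual cell is a linear deformation of a fixed reference cell, of size $O(\max|\delta_i|)$, where $\delta_i=a_i^2-a_c^2$ and $a_i=|\mathbf k_i|$. The $a_i$ can be chosen independently, because a quadratic form on the plane can be prescribed on three pairwise non-parallel vectors. The limit taken throughout is

$$\epsilon\to0^+,\qquad \eta\equiv\epsilon+\sum_i\delta_i^2/\epsilon\to0. \tag{3.5}$$

Note that $|\delta_i|\le\eta$. A subscript $i$ on $\lambda,\Theta,W,n$ denotes evaluation at $(q_i,R)$, with $q_i=a_i^2$. Constants $C$ and $\sigma$ are positive and uniform in this limit.

## IV. Second Entropy of Convection

### A. Definition of the Barrier

A fluctuation of the viscous stress adds a solenoidal field $\boldsymbol\xi$ to the velocity. It vanishes at rigid plates; for stress-free plates it is tangential and has zero mean. With a fluctuation $\mathbf j$ of the heat flux as well,

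$$\partial_t\theta=L\theta-B(\theta,\theta)+\xi_z-\boldsymbol\xi\cdot\nabla\theta-\nabla\cdot\mathbf j. \tag{4.1}$$

The second entropy is quadratic in the departures of the fluxes from the linear transport laws [1], with the weights of fluctuating hydrodynamics [19]. After maximising over the stresses that give the same $\boldsymbol\xi$, the conditional second entropy of a path is $-S_0I$, where

$$I=\frac14\int\left(\frac{\|\nabla\boldsymbol\xi\|^2}{R}+\frac{\|\mathbf j\|^2}{\gamma}\right)dt. \tag{4.2}$$

The constant $S_0>0$ is proportional to the volume, and $\gamma>0$ is the ratio of the adiabatic to the imposed temperature gradient. The fluctuations $(\boldsymbol\xi,\mathbf j)$ are bounded measurable functions of time with values in $H^1\times L^2$, of arbitrary finite duration. Equation (4.1) then has a unique weak solution, which obeys the energy identity.

The *barrier* $U_{ij}$ is the infimum of $I$ over paths that start in the stable state $i$ and end in the domain of attraction of the stable state $j$. Translates of a pattern count as one state. The transition $i\to j$ is *favoured* if $U_{ij}<U_{ji}$.

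The results below concern this variational problem. Its physical reading is the usual one, that the weight of a transition is $\exp(-S_0U_{ij}/k_B)$.

### B. Slow Variables

Let $E\simeq\mathbb C^N$ be spanned by the orthonormal modes $\sqrt2\Theta_i\cos\mathbf k_i\cdot\mathbf x$ and $\sqrt2\Theta_i\sin\mathbf k_i\cdot\mathbf x$. Let $A=\Pi\theta$ be the orthogonal projection onto $E$. On $E^\perp$ one has $\langle\chi L\chi\rangle\le-\sigma\|\nabla\chi\|^2$.

**Lemma 1.** *There are a polynomial map $Z=A+Z_2+\dots+Z_5$ from $L^2$ to $E$ and a polynomial vector field $F$ on $E$ such that*

$$DZ(\theta)[L\theta-B(\theta,\theta)]=F(Z(\theta))+O(\|\theta\|^6). \tag{4.3}$$

*The remainder is a continuous polynomial on $L^2$. The gradients of the components of $Z$ are continuous polynomials with values in $\mathcal H=H^{3/2}\cap H_0^1$. Both $Z$ and $F$ respect the symmetries of the cell and depend smoothly on the parameters.*

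*Proof.* Since $\mathbf v[\theta]\in H^2\subset L^\infty$, the map $B:L^2\times L^2\to H^{-1}$ is bounded. Take $F_1=L|_E$. At degree $m\ge2$, Eq. (4.3) reads

$$DZ_m(\theta)L\theta-LZ_m(\theta)=F_m(A)-N_m(\theta),$$

where $N_m$ is formed from $DZ_{m-1}B$ and terms already constructed. By induction $N_m$ is a continuous polynomial on $L^2$. A solution is $F_m=N_m|_E$ and

$$Z_m(\theta)=\int_0^\infty e^{-tL}\left[N_m(e^{tL}\theta)-N_m(e^{tL}A)\right]dt.$$

Each term in the bracket contains a factor from $E^\perp$, so the integrand decays exponentially. The bound $\|e^{tL}\|_{L^2\to\mathcal H}\le Ct^{-3/4}$ for $t\le1$ gives the statement on gradients. The construction preserves symmetry, and it preserves smoothness once the cell is mapped to a fixed torus. ∎

The Boussinesq symmetry $\theta(z)\to-\theta(-z)$ acts as $-1$ on $E$, so $F$ is odd. Horizontal translations and the half turn then give

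$$F_i=Z_i\Big[\lambda_i-\sum_jG_{ij}|Z_j|^2+O(|Z|^4)\Big], \tag{4.4}$$

with real coefficients. From here on, the subscripts on $Z$ and $F$ label the rolls.

For a component of $Z$ with gradient $\psi$, the fluctuations add

$$\langle\psi\xi_z\rangle+\langle\theta\,\boldsymbol\xi\cdot\nabla\psi\rangle+\langle\mathbf j\cdot\nabla\psi\rangle$$

to its rate of change. This is a bounded functional of $(\boldsymbol\xi,\mathbf j)$, since $\boldsymbol\xi\in L^6$ and $\nabla\psi\in L^3$. The least rate of increase of $I$ that adds a given vector $u$ to $dZ/dt$ is $u\cdot M(\theta)^{-1}u/4$, where $M$ is the Gram matrix of these functionals.

The matrix $M$ is a polynomial on $L^2$. At $\theta=0$ it is diagonal, with entries

$$n_i+\gamma(\|\Theta_i'\|^2+q_i)=(1+\gamma)n_i-\gamma\lambda_i. \tag{4.5}$$

By the Boussinesq symmetry, its linear term vanishes on $E$.

### C. Slaved Variables

Write $\theta=A+L^{-1}B(A,A)+\zeta$. This is meaningful because $B(A,A)$ is odd in $z$ and so lies in $E^\perp$.

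Suppose that $A=O(\epsilon^{1/2})$ and $\|\zeta\|\le\epsilon^{1/2}$, and take the inner product of Eq. (4.1) with $\zeta$. The term $(\mathbf v+\boldsymbol\xi)\cdot\nabla\zeta$ drops out, and $B(A,A)$ cancels. The remaining sources, including the time derivative of $L^{-1}B(A,A)$, have $H^{-1}$ norm at most $C(\epsilon^{3/2}+\epsilon^{1/2}\|\zeta\|+\|\nabla\boldsymbol\xi\|+\|\mathbf j\|)$. Hence

$$\frac{d}{dt}\|\zeta\|^2\le-\sigma\|\zeta\|^2+C\left(\epsilon^3+\|\nabla\boldsymbol\xi\|^2+\|\mathbf j\|^2\right).$$

A steady roll has $\zeta=O(\epsilon^{3/2})$. On a path that starts there and has $I=O(\epsilon^2)$, integration gives

$$\|\zeta\|\le C\epsilon^{3/2}+\epsilon y(t),\qquad 0\le y\le C,\qquad \int y^2dt\le C. \tag{4.6}$$

This is stronger than what was supposed. By continuity it holds for as long as $Z=O(\epsilon^{1/2})$, whatever the duration of the path.

## V. Ideal Straight Rolls

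### A. Coupling Coefficients

Up to corrections $O(|\lambda_i-\lambda_j|)=o(\eta)$ in its coefficients, the cubic part of $F$ given by Lemma 1 is

$$-\Pi[B(A,\theta_2)+B(\theta_2,A)],\qquad \theta_2=L^{-1}B(A,A).$$

The mode $\sqrt2\Theta_j\cos\mathbf k_j\cdot\mathbf x$ has vertical velocity $\sqrt2W_j\cos\mathbf k_j\cdot\mathbf x$ and horizontal velocity $-\sqrt2(\mathbf k_j/q_j)W_j'\sin\mathbf k_j\cdot\mathbf x$. Its advection of mode $i$ is therefore $\sum_\pm P_{ji}\cos(\mathbf k_i\pm\mathbf k_j)\cdot\mathbf x$, where

$$P_{ji}=W_j\Theta_i'\mp\frac{\mathbf k_i\cdot\mathbf k_j}{q_j}W_j'\Theta_i.$$

For each sign put $K=|\mathbf k_i\pm\mathbf k_j|^2$ and $\chi=-L_K^{-1}(P_{ij}+P_{ji})$. Projection onto mode $i$ and integration by parts give, for $i\ne j$,

$$\begin{aligned}G_{ij}={}&\langle(W_i\Theta_i-n_i)(W_j\Theta_j-n_j)\rangle+\frac12\sum_\pm\langle P_{ji}\chi\rangle\\&-\frac14\sum_\pm\Big\langle\big[K(\Theta_j'\Theta_i-\Theta_i'\Theta_j)+(q_i-q_j)(\Theta_i\Theta_j)'\big]J_K\chi\Big\rangle.\end{aligned} \tag{5.1}$$

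The first term comes from the mean temperature profile. The second is the advection of the sum and difference modes by roll $j$, and the third is the advection of roll $j$ by those modes.

For equal wave numbers and $c=\cos\phi$, define

$$K=2q(1+c),\quad P_c=W\Theta'-cW'\Theta,\quad \chi_c=-L_K^{-1}P_c,\quad \mathcal T(c)=\langle P_c\chi_c\rangle.$$

Then $\mathcal T(-1)=\langle(W\Theta-n)^2\rangle$. The self coupling, which comes from the mean profile and the second harmonic, and the cross coupling are

$$G_0=\mathcal T(-1)+\tfrac12\mathcal T(1),\qquad G(c)=\mathcal T(-1)+\mathcal T(c)+\mathcal T(-c). \tag{5.2}$$

Their ratio $g(c)=G(c)/G_0$ is even, and $g(1)=2$.

At cubic order, detailed balance with the weights (4.5) would require $G_{12}n_2=G_{21}n_1$. Applying $\partial/\partial q_j-\partial/\partial q_i$ to Eq. (5.1), which leaves symmetric quantities unaffected, gives instead

$$G_{12}n_2-G_{21}n_1=-(\delta_1-\delta_2)H(c)+o(\eta), \tag{5.3}$$

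where

$$H(c)=\dot n\,G(c)+n\sum_{\pm c}\Big\langle Q_c\chi_c+\big[(\Theta^2)'-K(\dot\Theta'\Theta-\Theta'\dot\Theta)\big]J_K\chi_c\Big\rangle, \tag{5.4}$$

$$Q_c=\dot W\Theta'-W\dot\Theta'-c(\dot W'\Theta-W'\dot\Theta)+(c/q)W'\Theta.$$

The sum is over the values at $c$ and at $-c$, with $K$ changing accordingly.

### B. Nusselt Number and Stability

A steady pattern of $N$ equivalent rolls has Nusselt number $\mathcal N=1+n\sum|Z_i|^2$ at leading order. Hence

$$\frac{\epsilon}{\mathcal N-1}\to\frac{G_0}{n^2}\,\frac{1+(N-1)g}{N}.$$

For rigid plates at infinite Prandtl number, Schlüter, Lortz and Busse [20] found this limit to be $0.699$ for rolls, $0.779$ for squares and $0.894$ for hexagons. Thus

$$G(0)\approx0.86\,n^2,\qquad g(0)\approx1.23,\qquad g(1/2)\approx1.42. \tag{5.5}$$

Only the weaker statements $G(0)>0.7n^2$, $1<g(0)<2$ and $g(1/2)>1$ are needed below.

For stress-free plates $\Theta=\sqrt2\cos\pi z$, $W=n\Theta$ and $G_0=n^2/2$ for all $q$. At the critical point $n=3\pi^2/2$, $\dot n=1$ and $\ddot\lambda=-4/\pi^2$. With $D(c)=(5+c)^3-27(1+c)/4$, Eqs (5.2) and (5.4) become

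$$g=1+\sum_{\pm c}\frac{(1-c)^2(5+c)^2}{D(c)},\qquad \frac H{G_0}=1+\sum_{\pm c}\frac{(1-c)[(2+c)(5+c)^2+27/2]}{D(c)}. \tag{5.6}$$

Let $g_{ij}$ be the value of $g$ for the pair $i,j$ in the reference cell, and put $g_{ii}=1$. It is assumed henceforth that $g_{ij}>1$ for $i\ne j$. This holds at every angle for stress-free plates, and near $60^\circ$, $90^\circ$ and $120^\circ$ for rigid plates. In particular it holds in the three-roll cell. By Eq. (4.4) and the centre manifold theorem [21], each $\mathbf k_i$ then carries a steady straight roll state that is asymptotically stable up to translation.

### C. Scaled Equations

Put $\lambda_0=\lambda(a_c^2,R)\sim n\epsilon$, and

$$\tau=\lambda_0t,\qquad Z_i=\Big(\frac{\lambda_0n_i}{nG_0}\Big)^{1/2}X_i,\qquad \rho_i=|X_i|^2,\qquad U_0=\frac{\lambda_0^2}{(1+\gamma)nG_0}.$$

On any path from a roll state with $I=O(\epsilon^2)$, and for as long as $X$ is bounded, §IV gives

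$$X_\tau=-\nabla V+f(X)+o(\eta)+u, \tag{5.7}$$

$$\frac I{U_0}\ge\frac14\int u\cdot\big[1-\epsilon m(X)+O(\epsilon y)+o(\eta)\big]u\,d\tau. \tag{5.8}$$

Equality holds when the least costly fluctuation is used. The errors are uniform in time, and $\int y^2d\tau=O(\epsilon)$. Here

$$V=-\frac12\sum_i\rho_i+\frac14\sum_{i,j}g_{ij}\rho_i\rho_j,\qquad f_i=X_i\Big[\mu_i-\sum_je_{ij}\rho_j\Big]+\epsilon f_i^{(5)}(X),$$

$$\mu_i=\frac{\lambda_i}{\lambda_0}-1,\qquad e_{ij}=\frac{G_{ij}n_j}{nG_0}-g_{ij}. \tag{5.9}$$

In particular $f=O(\eta)$. The polynomials $f^{(5)}$ and $m$ are fixed by the reference cell. They come from the quintic part of $F$ and from the expansion of $M(A+L^{-1}B(A,A))$, and their values will not be needed.

## VI. Cross Roll State

### A. The Barrier

The minima of $V$ are the circles $\mathcal C_i$ of straight rolls, on which $V=V_r=-1/4$. The cross roll states are the tori $\mathcal S_{ij}$ on which $\rho_i=\rho_j=1/(1+g_{ij})$ and any other amplitude is zero. Write $\mathcal S=\mathcal S_{12}$, $g=g_{12}$, and

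$$V_s=V(\mathcal S)=-\frac1{2(1+g)},\qquad b=V_s-V_r=\frac{g-1}{4(g+1)}.$$

The remaining critical sets are the origin and, for $N=3$, a three-roll torus. Both lie above $V_s$.

The sets $\mathcal C_i$ and $\mathcal S$ are non-degenerate in their normal directions, and $\mathcal S$ has one unstable direction. Up to translation there is thus one orbit $\Gamma_1$ of $X_\tau=\nabla V$ from $\mathcal C_1$ to $\mathcal S$, and one orbit $\Gamma_2$ from $\mathcal C_2$ to $\mathcal S$. Both have $X_3=0$.

**Lemma 2.**

$$\frac{U_{12}}{U_0}=b-\int_{\Gamma_1}(f+\epsilon m\nabla V)\cdot dX+o(\eta). \tag{6.1}$$

The two inequalities are proved in turn.

### B. Upper Bound

A piecewise smooth path $X(\tau)$ is realised by applying, at each instant, the least costly fluctuation that gives the required $u$. This feedback is locally Lipschitz from $L^2$ to the dual of $\mathcal H$, so the resulting parabolic equation is locally well posed [21]. For the path below $I=O(\epsilon^2)$, and Eq. (4.6) continues the solution to the end.

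The first roll state has $X$ within $O(\eta)$ of $\mathcal C_1$. Starting there:

1. Move in unit time to the point of $\Gamma_1$ at distance $\eta$ from $\mathcal C_1$.
2. Ascend with $X_\tau=\nabla V$ to distance $\eta$ from $\mathcal S$.
3. Cross in unit time to the corresponding point of $\Gamma_2$.
4. Descend with $X_\tau=-\nabla V$ to distance $\eta$ from $\mathcal C_2$.

In stages 1, 3 and 4, $u=O(\eta)$ for a time $O(|\ln\eta|)$, at a cost $o(\eta)$. In stage 2, $u=2\nabla V-f+o(\eta)$ for a time $O(|\ln\eta|)$. Since $\int|\nabla V|d\tau$ is bounded and $\int y|\nabla V|^2d\tau\to0$, its cost is the right side of Eq. (6.1).

Now switch off the fluctuations. As $V$ decreases wherever $|\nabla V|>C\eta$, the point $X$ stays within $O(\eta)$ of $\mathcal C_2$, and $\theta$ stays small. The solution therefore approaches an orbit on the centre manifold, and so converges to the second roll state.

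### C. Lower Bound

Take paths whose action exceeds $U_{12}$ by $o(\eta U_0)$, and continue each by its free relaxation. By the upper bound, $I/U_0\le b+O(\eta)$.

**Localisation.** Let $d(Y,Y')$ be the infimum of $\int|\nabla V||dX|$ over curves from $Y$ to $Y'$. Then $d(Y,Y')\ge|V(Y')-V(Y)|$. Any stretch of the path from $Y$ to $Y'$ within a fixed ball satisfies

$$\frac14\int|u|^2d\tau\ge\frac12\left[d(Y,Y')+V(Y')-V(Y)\right]-o(1). \tag{6.2}$$

To see this, write $-\nabla V+\tilde f$ for the drift in Eq. (5.7), where $\tilde f=f+o(\eta)$. Outside the $\eta^{1/2}$-neighbourhoods of the critical sets, $|\tilde f|\le C\eta^{1/2}|\nabla V|$. There

$$\tfrac12|u|^2\ge(1-C\eta^{1/2})|\nabla V||X_\tau|+dV/d\tau.$$

Delete successively, for each neighbourhood visited, the interval from first entry to last exit. There is at most one such interval per critical set, and across it $d$ and the change in $V$ are $O(\eta)$. Integrating over the rest proves Eq. (6.2).

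It follows that $V\le V_s+o(1)<0$, so the path cannot leave a sufficiently large ball. Applying Eq. (6.2) before and after a given point shows that the paths accumulate only on

$$\mathcal K=\{Y:\ d(\mathcal C_1,Y)+d(Y,\mathcal C_2)\le2b\}.$$

Let sector $i$ be the region where $\rho_i$ is largest. Every curve from $\mathcal C_1$ to $\mathcal C_2$ of $d$-length at most $2b+o(1)$ first leaves sector 1 at a point tending to $\mathcal S$. For $N=2$ this holds because $V\ge V_s$ on the sector boundary, with equality only on $\mathcal S$.

For $N=3$, suppose first that the $g_{ij}$ are equal. On the boundary $\rho_1=\rho_2$, $\rho_3=x\rho_1$, $0\le x\le1$, the least value of $V$ is

$$-\frac{(2+x)^2}{4(2+2g+4gx+x^2)}\ge V_s,$$

with equality only at $x=0$. The length of the curve is therefore at least $2b$ plus the distance between its exit from sector 1 and its entry into sector 2. Both points must be near the same cross roll torus, which can only be $\mathcal S$. By continuity the exit is still near $\mathcal S$ when the $g_{ij}$ are nearly equal, as in the three-roll cell. Near $\mathcal S$ it remains true that $V\ge V_s$ on the boundary, with equality only on $\mathcal S$. This proves the claim.

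Consequently every $Y\in\mathcal K$ satisfies

$$d(Y,\mathcal S)\le V_s-V(Y),\qquad d(Y,\mathcal C_1\cup\mathcal C_2)\le V(Y)-V_r.$$

The first inequality shows that $V<V_s$ on $\mathcal K\setminus\mathcal S$. It also shows that $\mathcal K$ meets the sector boundaries only in $\mathcal S$, since $V_s-V$ is there at most small. The second excludes $\mathcal C_3$. The only critical sets in $\mathcal K$ are thus $\mathcal C_1$, $\mathcal C_2$ and $\mathcal S$.

**The ascent.** The path leaves sector 1 near $\mathcal S$, at a point with $V\ge V_s$. Let $\tau_2$ be the first time at which $V=V_s-\eta^{3/2}$, and let $\tau_1$ be the last earlier time at which $V=V_r+\eta^{3/2}$. Then $X(\tau_1)\to\mathcal C_1$ and $X(\tau_2)\to\mathcal S$.

Define a bounded function $\Psi(V)$ by $d\Psi/dV=[(V-V_r)(V_s-V)]^{-1/2}$. On $[\tau_1,\tau_2]$, non-degeneracy gives

$$\frac{\sigma}{|\nabla V|}\le\frac{d\Psi}{dV}\le C\eta^{-3/4}.$$

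In particular $\tilde f=o(|\nabla V|)$. With $r=X_\tau-\nabla V+\tilde f$, it follows that

$$|X_\tau|^2+\tfrac12|\nabla V|^2\le2\,dV/d\tau+2|r|^2.$$

Multiply by $d\Psi/dV$ and integrate over any subinterval of $[\tau_1,\tau_2]$:

$$\int(|X_\tau|+|\nabla V|)\,d\tau\le C\Big[\Delta\Psi+\eta^{-3/4}\int|r|^2d\tau\Big]. \tag{6.3}$$

On the whole interval one also has the identity

$$\frac14\int|u|^2d\tau=b-2\eta^{3/2}-\int\tilde f\cdot dX+\frac14\int|r|^2d\tau. \tag{6.4}$$

The left side is at most $b+C\eta$. Equations (6.3) and (6.4) then give $\int|r|^2d\tau=O(\eta)$, so that the last term of Eq. (6.3) tends to zero.

Choose the origin of time where $V=(V_r+V_s)/2$. Every subsequence of the paths has a further subsequence that converges in $H^1$, on bounded time intervals, to a solution of $X_\tau=\nabla V$. That solution cannot reach a critical point in finite time, so $\tau_1\to-\infty$ and $\tau_2\to\infty$. It lies in $\mathcal K$ and in the closure of sector 1, and so it is a translate of $\Gamma_1$.

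By Eq. (6.3), the path outside a long fixed time interval contributes arbitrarily little to $\int(|X_\tau|+|\nabla V|)d\tau$. Since $u=2\nabla V-2\tilde f+r$, it follows that

$$\int\tilde f\cdot dX=\int_{\Gamma_1}f\cdot dX+o(\eta),\qquad \frac14\int u\cdot mu\,d\tau\to\int_{\Gamma_1}m\nabla V\cdot dX,\qquad \int y|u|^2d\tau\to0.$$

Insert these and Eq. (6.4) in Eq. (5.8). Discarding $\int|r|^2d\tau$ and the non-negative action outside $[\tau_1,\tau_2]$ gives the lower bound. This completes the proof of Lemma 2. ∎

### D. Area under the Optimum Path

Let $\mathcal A$ be the area in the $(\rho_1,\rho_2)$ plane between the axes and $\Gamma_1\cup\Gamma_2$. Put

$$s=\rho_1+\rho_2,\qquad p=(\rho_1-\rho_2)/s,\qquad \nu=1/(g-1).$$

Descent of $V$ gives $d\rho_1/d\tau=2\rho_1(1-\rho_1-g\rho_2)$, and similarly for $\rho_2$. Eliminating time leaves a linear equation,

$$p(1-p^2)\frac{ds}{dp}+(2\nu+1-p^2)s=2\nu. \tag{6.5}$$

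The solution through the cross roll state is $s=\sum_ks_kp^{2k}$, where

$$s_0=\frac{2\nu}{2\nu+1},\qquad s_k=\frac{2k-1}{2k+2\nu+1}\,s_{k-1}. \tag{6.6}$$

Since $d\rho_1d\rho_2=\tfrac12s\,ds\,dp$,

$$\mathcal A(\nu)=\frac12\int_0^1s^2dp=\frac12\sum_{k,l\ge0}\frac{s_ks_l}{2k+2l+1}. \tag{6.7}$$

**Lemma 3.** *The function $\mathcal A(\nu)$ extends meromorphically to the complex plane, with a pole at each $\nu_k=-k-1/2$, $k=0,1,\dots$*

*Proof.* It is holomorphic for $\mathrm{Re}\,\nu>0$, where $\sum|s_k|$ converges locally uniformly. For $\mathrm{Re}\,\nu<1$, split the integral at $p=1/2$.

On $[0,1/2]$, Eq. (6.6) shows that $s$ is meromorphic in $\nu$, with simple poles exactly at the $\nu_k$. Each residue solves the homogeneous form of Eq. (6.5), and so is a non-zero multiple of

$$s_h=(1-p^2)^\nu p^{-2\nu-1}.$$

On $[1/2,1)$ write $s=s_a+\beta(\nu)s_h$, where $s_a$ is the power series solution about $p=1$ with $s_a(1)=1$. Its recurrence divides only by $l-\nu$, $l\ge1$, so $s_a$ is holomorphic for $\mathrm{Re}\,\nu<1$. Hence $\beta$ is meromorphic, with a simple pole at each $\nu_k$.

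Expansion about $p=1$ continues $\int s_as_h\,dp$ and $\int s_h^2\,dp$ meromorphically, with at most simple poles. With $x=p^2$, the second integral is

$$\frac12\int_{1/4}^1(1-x)^{2\nu}x^{-2\nu-3/2}dx.$$

Its residue at $\nu_k$ is a non-zero multiple of $\binom{2k-1/2}{2k}\ne0$. Thus $\beta^2\int s_h^2dp$ has a triple pole there, while all other contributions have at most double poles. ∎

## VII. Results for Convection

### A. The Optimum Wave Number

**Theorem 1.** *Let the plates be rigid or stress-free, and take a cell of §III C in which $g_{ij}>1$ for $i\ne j$. For two of its roll states at an angle $\phi$, in the limit (3.5),*

$$U_{ij}-U_{ji}=C_*\epsilon\Big[(a_j-a_*)^2-(a_i-a_*)^2+o\Big(\epsilon^2+\sum_k(a_k-a_c)^2\Big)\Big]. \tag{7.1}$$

*Here $C_*=a_c^2|\ddot\lambda|/[(1+\gamma)G_0]$ and $a_*=a_c[1+\kappa(\phi)\epsilon]$, where, with $c=\cos\phi$,*

$$\kappa(\phi)=\frac1{2a_c^2|\ddot\lambda|}\left[\frac n2\,\frac{d}{dq}\ln\frac n{G_0}+\frac{H(c)}{G_0}\,\mathcal A\!\left(\frac1{g(c)-1}\right)\right]. \tag{7.2}$$

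*Proof.* Label the two states 1 and 2, and subtract Eq. (6.1) for the two directions.

The terms in $f^{(5)}$ and $m$ cancel. In a two-roll cell this follows from the reflection of the reference cell that exchanges $\mathbf k_1$ and $\mathbf k_2$. In a three-roll cell, the fields on the sublattice generated by $\mathbf k_1,\mathbf k_2$ form an invariant subspace, to which the construction of Lemma 1 restricts. By translation symmetry, the gradients of $Z_1$ and $Z_2$ at points of this subspace also lie in it. The terms that enter at $X_3=0$ are therefore those of a two-roll cell.

For the rest of $f$, integrate from $\mathcal C_1$ through $\mathcal S$ to $\mathcal C_2$. Using $\int\rho_1d\rho_2=-\int\rho_2d\rho_1=\mathcal A$ gives

$$\frac{U_{12}-U_{21}}{U_0}=\frac12\Big[\mu_1-\mu_2-\frac{e_{11}-e_{22}}2-\mathcal A\,(e_{12}-e_{21})\Big]+o(\eta).$$

By Eqs (3.3), (5.3) and (5.9), with errors $o(\eta)$,

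$$\mu_1-\mu_2=(\delta_1-\delta_2)\Big[\frac{\dot n}n-\frac{|\ddot\lambda|(\delta_1+\delta_2)}{2n\epsilon}\Big],$$

$$e_{11}-e_{22}=(\delta_1-\delta_2)\frac{d}{dq}\ln(nG_0),\qquad e_{12}-e_{21}=-(\delta_1-\delta_2)\frac H{nG_0}.$$

With $\delta_*=2a_c^2\kappa\epsilon$, these combine to

$$\frac{U_{12}-U_{21}}{U_0}=\frac{|\ddot\lambda|}{4n\epsilon}\left[(\delta_2-\delta_*)^2-(\delta_1-\delta_*)^2\right]+o(\eta).$$

Finally, $\delta_i\sim2a_c(a_i-a_c)$ and $U_0\sim n\epsilon^2/[(1+\gamma)G_0]$. ∎

The optimum does not depend on $\gamma$, and so it is the same whichever source of thermal noise dominates.

For stress-free plates Eq. (7.2) reduces to

$$\kappa=\frac{\mathcal AH}{4G_0}-\frac18. \tag{7.3}$$

Table I gives values from Eq. (5.6) and the series (6.7). The proofs do not rely on these rounded sums.

**Table I.** The optimum wave number coefficient for stress-free plates.

| $\phi$ | $g$ | $H/G_0$ | $\mathcal A$ | $\kappa$ |
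|---|---|---|---|---|
| $90^\circ$ | $673/473$ | $981/473$ | 0.381 | 0.072 |
| $\to60^\circ$ | 1.568 | 2.035 | 0.349 | 0.052 |
| $\to0^\circ$ | 2 | $123/64$ | 0.272 | 0.006 |

The single time criteria give other values. Maximising the heat flux, $n\lambda/G_0$, gives $\kappa=0$. Maximising the growth rate gives $\kappa=1/4$. Kurtze's prescription [13], with the noise strength (4.5), maximises $\lambda^2/(nG_0)$ and gives $\kappa=-1/8$. It omits the term in $\mathcal AH$, which belongs to the path between the patterns and which reverses the sign of the shift for orthogonal rolls.

### B. Dependence on the Angle

For rigid plates $H$ is not elementary. It will be enough to know that it does not vanish identically.

**Lemma 4.** *For both kinds of plate, $H(0)>0$.*

*Proof.* For stress-free plates this is Eq. (5.6). For rigid plates, use the standard inequalities for clamped functions on a unit interval,

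$$\|w''\|^2\ge500.5\|w\|^2,\qquad \|w''\|^2\ge4\pi^2\|w'\|^2,\qquad \|w'\|^2\ge\pi^2\|w\|^2.$$

For odd functions the first and last constants become $3803$ and $4\pi^2$.

*(i) The eigenfunction.* Put $\Omega=qJ_q$. Then

$$\|\Omega\|\le\frac{1708\,q}{500.5+2\pi^2q+q^2}\le21.1.$$

Let $\ell_1=q+\pi^2$ and $\ell_3=q+9\pi^2$ be the first two even eigenvalues of $q-\partial_z^2$. Since $W=(q-\partial_z^2)\Theta=\Omega\Theta$, one has $n\ge\ell_1$ and

$$(\ell_1+\ell_3)n-\ell_1\ell_3\le\|W\|^2\le21.1\,n.$$

Together with $\|\Theta'\|^2=n-q$ and $\|\Theta\|_\infty\le\|\Theta'\|/2$, this gives

$$19.57<n<20,\quad \|W\|\le20.6,\quad \|W-n\Theta\|\le5.5,\quad \|\Theta'\|\le3.21,\quad \|\Theta^2-1\|\le1.26.$$

The operator $\Omega$ is bounded above by its stress-free counterpart, whose second even eigenvalue is $Rq/\ell_3^2\le1.72$. For even $\psi\perp\Theta$ of unit norm, the variational principles for eigenvalues and for their sums give

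$$-\langle\psi L_q\psi\rangle\ge\ell_3-1.72\ge96.8,\qquad \langle\psi\Omega\psi\rangle\le21.1+1.72-n\le3.25. \tag{7.4}$$

*(ii) Its derivative.* The clamped inequalities give $0\le2q(q-\partial_z^2)\le0.564(\partial_z^2-q)^2$ as quadratic forms. Hence

$$\dot\Omega=\Omega^{1/2}Y\Omega^{1/2},\qquad 0.436/q\le Y\le1/q.$$

Also $\langle\Theta\dot\Omega\Theta\rangle=1$, because $\dot\lambda=0$. The mean of $Y$ in the vector $\Omega^{1/2}\Theta$ is thus $1/n$. Bounding its variance in terms of its range,

$$\|(Y-1/n)\Omega^{1/2}\Theta\|^2\le\Big(\frac nq-1\Big)\Big(\frac1n-\frac{0.436}q\Big)\le0.082^2.$$

For $\psi$ as above, it follows that

$$|\langle\psi\dot\Omega\Theta\rangle|\le5.5/n+0.082\sqrt{3.25}\le0.43.$$

Now $\dot\Theta$ is even and orthogonal to $\Theta$, and $L_q\dot\Theta=(1-\dot\Omega)\Theta$. Take the inner product with $\dot\Theta$ and use Eq. (7.4), noting that $3.25<q$. This gives

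$$\|\dot\Theta\|\le0.0045,\qquad \|\dot\Theta'\|\le0.044.$$

Therefore

$$\dot n=1+2\langle\dot\Theta(W-n\Theta)\rangle\ge0.95,\qquad \|\dot W-W/n\|\le0.082\sqrt{21.1}+21.1\|\dot\Theta\|\le0.48.$$

*(iii) The coupling.* Take $c=0$, so that $K=2q$. Write $\chi=\chi_0$, $w=J_K\chi$ and $\mathcal T=\mathcal T(0)$. On odd functions

$$\|J_K\|\le\frac{1708}{3803+8\pi^2K+K^2}\le0.3.$$

Hence $\mathcal T\ge\|\chi'\|^2+0.7K\|\chi\|^2\ge53\|\chi\|^2$. A sine expansion and the identity $\|(\partial_z^2-K)w\|^2=R\langle w\chi\rangle$ give

$$\|w'\|\le\frac{2\pi}{4\pi^2+K}\sqrt{0.3R}\,\|\chi\|\le0.335\sqrt{\mathcal T}.$$

An odd function that vanishes at the plates obeys $\|\chi\|_\infty\le\|\chi'\|/4$. Since $Q_0-P_0/n=(\dot W-W/n)\Theta'-W\dot\Theta'$,

$$\langle Q_0\chi\rangle\ge\frac{\mathcal T}n-\frac{0.48\times3.21+20.6\times0.044}4\sqrt{\mathcal T}\ge\frac{\mathcal T}n-0.62\sqrt{\mathcal T}.$$

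After an integration by parts, the other term in the average in Eq. (5.4) has magnitude at most

$$\Big[\|\Theta^2-1\|+\frac K4\big(\|\dot\Theta'\|+\|\Theta'\|\|\dot\Theta\|\big)\Big]\|w'\|\le1.55\|w'\|\le0.52\sqrt{\mathcal T}.$$

Consequently

$$H(0)\ge0.95\,G(0)+2\mathcal T-2.28\,n\sqrt{\mathcal T}\ge0.95\,G(0)-0.65\,n^2.$$

This is positive by Eq. (5.5). ∎

**Lemma 5.** *For both kinds of plate, $\kappa(\phi)$ is not constant on any interval on which $g>1$.*

*Proof.* The odd functions $\chi_c$ and $w=J_K\chi_c$ solve the boundary value problem

$$(K-\partial_z^2)\chi_c-Kw=P_c,\qquad (\partial_z^2-K)^2w=R\chi_c.$$

This system has constant coefficients. Its fundamental matrix is entire in $K$ and bounded by $\exp[C(1+|K|^{1/2})]$. Variation of constants and Cramer's rule therefore express $g$ and $H$ as quotients of entire functions of $c$ of order at most $1/2$. The meromorphic function $\nu(c)=1/[g(c)-1]$ is not constant, because $g(0)\ne g(1)$.

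Suppose that $\kappa$ is constant on an interval. Then $\mathcal A(\nu(c))H(c)$ is a constant there, and the constant is non-zero by Lemma 4. By analytic continuation,

$$\mathcal A(\nu(c))=\mathrm{const}/H(c)$$

throughout the complex plane, away from the poles of $\nu$. The right side is meromorphic of order at most $1/2$. There are three cases.

1. If $\nu$ has a pole, it takes all sufficiently large values near that pole. By Lemma 3 the poles of the left side accumulate there, which is impossible.
2. If $\nu$ is a polynomial, the number of poles of the left side in $|c|\le r$ grows at least linearly in $r$. This is impossible for order at most $1/2$.
3. If $\nu$ is transcendental entire, use the theorem of Edrei and Fuchs [22]: if $\Phi$ is meromorphic of positive order and $\nu$ is transcendental entire, then $\Phi\circ\nu$ has infinite order. By Lemma 3, $\mathcal A$ has order at least one. This case is also impossible. ∎

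### C. Cyclic Selection

**Theorem 2.** *For rigid plates and for stress-free plates, and for any $\gamma>0$, there are constants $\epsilon_0,\Delta>0$ with the following property. For every $0<\epsilon<\epsilon_0$ there is a periodic cell with three stable straight roll states such that*

$$U_{12}<U_{21},\qquad U_{23}<U_{32},\qquad U_{31}<U_{13}. \tag{7.5}$$

*The cells remain of bounded size as $\epsilon\to0$, and*

$$U_{21}-U_{12}\sim\tfrac14\Delta\epsilon^3,\qquad U_{32}-U_{23}\sim\Delta\epsilon^3,\qquad U_{13}-U_{31}\sim\tfrac34\Delta\epsilon^3.$$

*In particular, no real function of the state increases in every favoured transition, even if it is allowed to depend on the cell, the Rayleigh number and the fluid.*

*Proof.* The function $\kappa$ is continuous near $\pi/3$, and $\kappa(\pi-\phi)=\kappa(\phi)$. Suppose that $\kappa(\phi)=\kappa(2\phi)$ for all three-roll cells with $\phi$ near $\pi/3$. By continuity,

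$$\kappa(\pi/3+x)=\kappa(\pi/3-2x)$$

for all small $x$. Replacing $x$ repeatedly by $-x/2$ shows that $\kappa$ is constant near $\pi/3$, contrary to Lemma 5.

Fix, therefore, a three-roll cell with $\kappa(\phi)\ne\kappa(2\phi)$. The pairs $(1,2)$ and $(1,3)$ are at the angle $\phi$, and the pair $(2,3)$ is at the angle $2\phi$. Deform the cell so that

$$a_2=a_*(\phi),\qquad a_3=a_*(2\phi),\qquad a_1=\tfrac12(a_2+a_3).$$

Theorem 1 gives the three stated differences, with

$$\Delta=C_*a_c^2[\kappa(\phi)-\kappa(2\phi)]^2>0.$$

A function $\Phi$ that increased in each favoured transition would satisfy $\Phi(1)<\Phi(2)<\Phi(3)<\Phi(1)$. ∎

**Corollary.** *For small $\epsilon$, rolls of wave number $a_2$ are favoured over rolls of wave number $a_3$ in the two-roll cell of angle $\phi$. The same two roll solutions are ranked oppositely in the two-roll cell of angle $2\phi$.*

This follows directly from Eq. (7.1).

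## VIII. Conclusion

### A. Specific Conclusions for Heat Flow

Equation (7.2) gives the wave number that the second entropy favours in a cross roll transition near onset. Its first term is a property of a single roll state. Its second term is the asymmetry of the coupling between two rolls, multiplied by the area under the optimum path between them. The second term varies with the angle, and so it cannot be absorbed into any property of the individual states.

The results are limited to infinite Prandtl number and to cells of bounded size near onset. Wide layers, where defects offer other routes between patterns, are not treated. Theorem 2 compares each transition with its reverse; it does not say that the system visits the states in a fixed order. The barriers are very large for laboratory fluids, so the result concerns the existence of a ranking and does not predict the rapid transitions from unstable states computed in Ref. [1].

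### B. General Conclusions for Non-Equilibrium Systems

It remained possible after Ref. [1] that stable patterns have a thermodynamic ranking that the barriers conceal. Theorem 2 removes that possibility, since the barriers themselves are incompatible with a ranking.

A given cell may still have a most probable state at long times, determined by the full set of $U_{ij}$ [12]. With two states it is the one toward which the transition is favoured. By the Corollary, that choice can be reversed by changing the relative orientation of the two patterns, which alters neither their heat fluxes, nor their entropy densities, nor any other property intrinsic to either one. A general theory of pattern selection must therefore be based on transitions, even for steady states of a uniform fluid arbitrarily close to onset.
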